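\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\bPi}{\boldsymbol{\Pi}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{Theorem}{section} \numberwithin{equation}{section}

\begin{document}
\title{Spherical Symmetry of Random Permutations under Invariant Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The extreme infinitely spherically symmetric virtual permutations are determined for every bi-invariant metric on the symmetric groups that is consistent with deletion from cycles. Each extreme is either a Kingman paintbox or an Ewens permutation diluted with fixed points, and four invariants of the metric decide which of these occur. Under one-sided invariance, by contrast, every metrisable Choquet simplex can appear.
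\end{abstract}

\section{Introduction}

Theorems of de Finetti type describe the random processes for which a given statistic is sufficient. For real sequences with the Euclidean norm as the statistic, the extreme processes are the centred Gaussian i.i.d.\ sequences \cite{Freedman}. For random permutations of growing degree with the cycle type as the statistic, they are the paintboxes of Kingman \cite{Kingman}.

Gnedin and Gorin \cite{GG} took as the statistic the distance from a permutation to the identity. They posed the problem for a general metric consistent with a system of projections, and solved it for three metrics. The Kendall-tau metric leads to the Mallows distributions. The Cayley metric leads to the Ewens distributions, a result which goes back to Gnedin and Pitman \cite{GP}. The Hamming metric leads to the uniform virtual permutation diluted with fixed points. The last two metrics are bi-invariant, and to our knowledge they and Kingman's case are the only bi-invariant ones treated so far.

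In this paper we solve the problem for \emph{all} consistent bi-invariant metrics (Theorem \ref{main}). No formula for the metric is assumed, and its spheres in different degrees are related only by consistency. The answer is nevertheless rigid. As soon as one sphere in one $S_n$ contains two conjugacy classes, the extremes are paintboxes with a bounded number of colours and members of a single two-parameter family. Neither hypothesis can be dropped. In particular, in the class of right-invariant metrics, to which the Kendall-tau metric belongs, the problem is as hard as the boundary problem for an arbitrary graded graph (Theorem \ref{wild}).

The methods of \cite{GG}, enumeration of spheres and stochastic monotonicity, are not available for a general metric. We show instead that one coincidence of radii forces many others in higher degrees, and that these extend analytically to an identity for the moments of the cycle frequencies. Kingman's theorem and the Cayley case serve as inputs; the Hamming case is obtained anew.

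\section{Virtual permutations}

Let each $S_n$ carry a metric; we refer to the whole sequence as one metric. Write $|\pi|$ for the distance from $\pi$ to the identity. All spheres are centred at the identity, and $\pi\sim\sigma$ means that $\pi$ and $\sigma$ lie on the same sphere of the same $S_n$. A function on $\bigcup_n S_n$ is \emph{radial} if it is constant on every sphere, and a set is radial if it is a union of spheres.

The projection $f_n:S_n\to S_{n-1}$ removes $n$ from its cycle. For $n\ge5$ it is the only map commuting with the two-sided action of $S_{n-1}$ \cite[Proposition 1.1.1]{KOV}, which makes it the natural choice for bi-invariant metrics. A permutation $\pi\in S_n$ has $n+1$ \emph{extensions} in $S_{n+1}$: the element $n+1$ is inserted after one of $1,\dots,n$ or becomes a fixed point. As in \cite{GG}, the metric is \emph{consistent} if the number of extensions of $\pi$ on each sphere depends only on $|\pi|$. Equivalently:
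\begin{itemize}
\item[(M)] if $\pi\sim\sigma$, the extensions of $\pi$ can be matched bijectively with those of $\sigma$ so that partners lie on the same sphere.
\end{itemize}
Projections then preserve the property of a distribution to be constant on spheres.

A random \emph{virtual permutation} is a sequence $\bPi=(\Pi_1,\Pi_2,\dots)$ with $\Pi_n\in S_n$ and $f_n(\Pi_n)=\Pi_{n-1}$. It is \emph{infinitely spherically symmetric} (ISS) if its probability function $p(\pi)=\prob(\Pi_n=\pi)$ is radial. For a consistent metric the ISS laws form a Choquet simplex, so each is a unique mixture of extremes \cite[Section 2]{GG}. The \emph{transition probabilities} at $\pi$ are the $n+1$ numbers $p(\pi')/p(\pi)$, where $\pi'$ runs over the extensions of $\pi$. By (M), for an ISS law their multiset depends only on $|\pi|$.

Call an event or a variable \emph{tail} if, up to null sets, it is measurable with respect to $\bigcap_n\sigma(|\Pi_\nu|,\nu\ge n)$. The following fact is standard, cf.\ \cite{DF}.

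\begin{Lemma}\label{tail}
If the metric is consistent and $\bPi$ is an extreme ISS virtual permutation, then every tail event has probability $0$ or $1$.
\end{Lemma}
\begin{proof}
By (M), the number of chains of extensions of $\pi\in S_n$ with prescribed radii in degrees $n+1,\dots,\nu$ depends only on $|\pi|$. Hence $\Pi_n$ is uniform on its sphere given $(|\Pi_\nu|,\nu\ge n)$. Conditioning on a tail event or on its complement therefore preserves the ISS property.
\end{proof}

Let $C(\pi)$ be the number of cycles, $F(\pi)$ the number of fixed points, and $B(\pi)=C(\pi)-F(\pi)$ the number of nontrivial cycles. The \emph{type} of $\pi$ is the list $a=(a_1,\dots,a_d)$ of its cycle lengths, in any order. Its extensions consist of $a_i$ permutations of type $a+e_i$ for each $i$, where $e_i$ is the unit vector, and one of type $(a,1)$. We write $(a,1^s)$ for $a$ with $s$ ones appended.

Let $x=(x_1\ge x_2\ge\dots\ge0)$ satisfy $x_0:=1-\sum_{i\ge1}x_i\ge0$. Give each integer, independently, the colour $i\ge1$ with probability $x_i$ or no colour with probability $x_0$, and give it an independent uniform position on a circle. In the \emph{paintbox} $\bPi^x$, uncoloured integers are fixed, and the elements of $[n]=\{1,\dots,n\}$ of each colour form a cycle in their circular order.

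Call $\bPi$ \emph{central} if $p$ depends only on the type. By Kingman's theorem \cite{Kingman,CSP}, a central $\bPi$ is a paintbox with random frequencies $X$, and $X$ is the almost sure limit of the ranked cycle lengths of $\Pi_n$ divided by $n$. In particular the paintboxes are the extreme central laws. We call $X_0$ the \emph{dust} and put $N=\#\{i\ge1:X_i>0\}$. Almost surely $B(\Pi_n)\uparrow N$, and also $C(\Pi_n)\uparrow N$ if there is no dust.

The Ewens virtual permutation with parameter $\theta\in(0,\infty)$ has $p(\pi)=\theta^{C(\pi)}/(\theta)_n$, where $(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1)$. It has no dust, $N=\infty$ and $C(\Pi_n)\sim\theta\log n$ almost surely \cite{CSP}. We shall use the following result on the Cayley metric $|\pi|=n-C(\pi)$.

\begin{Theorem}[\cite{GP,GG}]\label{cayley}
If $p(\pi)$ depends only on $n$ and $C(\pi)$, then $\bPi$ is a mixture of Ewens virtual permutations, the one-colour paintbox $x=(1,0,\dots)$ and the identity.
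\end{Theorem}

\section{Bi-invariant spherical symmetry}

Throughout this section the metric is bi-invariant and consistent. Spheres are then unions of conjugacy classes, and ISS laws are central.

\subsection{Classification theorem}

Let $\alpha\in[0,1)$ and $\theta\in(0,\infty)$. Declare each integer \emph{singular} with probability $\alpha$, independently, and \emph{regular} otherwise. Keep the singular integers fixed, and let the regular ones carry an independent Ewens$(\theta)$ virtual permutation. Denote the result by $\bPi^{\alpha,\theta}$. For $\theta=1$ this is the family of \cite{GG}; for general $\theta$ the partition into cycles is that of the contaminated Dirichlet process \cite{CCO}. Summing over the set of singular fixed points gives
\begin{equation}\label{pat}
p(\pi)=\theta^{C(\pi)}h_{n,F(\pi)}(\theta),\qquad
h_{n,k}(\theta)=\sum_{j=0}^k\binom kj\frac{(\alpha/\theta)^j(1-\alpha)^{n-j}}{(\theta)_{n-j}} .
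\end{equation}
This does not involve $F$ if $\alpha=0$, nor $C$ if $\theta=1$. The frequencies are those of the Ewens law multiplied by $1-\alpha$. Both parameters can be read off almost every realisation: $\alpha$ is the dust, the regular integers are those not fixed forever, and the number of their cycles grows like $\theta\log n$.

Define two invariants of the metric:
\begin{align*}
\kappa_C&=\sup\{d\ge0:\text{every conjugacy class with $C\le d$ is a sphere}\},\\
\kappa_B&=\sup\{d\ge0:\text{every conjugacy class with $B\le d$ is a sphere}\},
\end{align*}
where classes in all degrees are considered. If all spheres are conjugacy classes, the extremes are all the paintboxes, by Kingman's theorem. In every other case $0\le\kappa_B\le\kappa_C<\infty$.

\begin{Theorem}\label{main}
Let the metric be bi-invariant and consistent, and suppose that some sphere contains two conjugacy classes. The extreme ISS virtual permutations are exactly the following:
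\begin{itemize}
\item[\rm(i)] $\bPi^{\alpha,\theta}$ with $\alpha\in[0,1)$ and $\theta\in(0,\infty)$, where $\alpha=0$ unless $F$ is radial, and $\theta=1$ unless $C$ is radial;
\item[\rm(ii)] the paintboxes without dust that have at most $\kappa_C$ colours;
\item[\rm(iii)] the paintboxes with positive dust that have at most $\kappa_B$ colours.
\end{itemize}
\end{Theorem}

For the Hamming metric $|\pi|=n-F(\pi)$, the function $F$ is radial, $C$ is not, and $\kappa_B=\kappa_C=0$. The list reduces to the $\bPi^{\alpha,1}$ and the identity, which is the Hamming theorem of \cite{GG}. For the Cayley metric $C$ is radial, $F$ is not, $\kappa_C=1$ and $\kappa_B=0$, in agreement with Theorem \ref{cayley}. For $|\pi|=(n-F)+\sqrt2\,(n-C)$ both functions are radial and $\kappa_B=\kappa_C=1$, so the whole two-parameter family appears.

Section \ref{matching} derives an identity satisfied by every ISS law. Section \ref{tails} uses it to split the extremes into two kinds, which are identified in Section \ref{ident}.

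\subsection{Rigidity through matching}\label{matching}

For a central $\bPi$ and complex $a=(a_1,\dots,a_d)$ with $\operatorname{Re}a_i\ge1$, put
$$
M(a)=\ex\sum X_{i_1}^{a_1}\cdots X_{i_d}^{a_d},
$$
the sum being over ordered $d$-tuples of distinct colours. This function is symmetric, continuous, bounded by $1$, and holomorphic in $H=\{\operatorname{Re}a_i>1\text{ for all }i\}$. The paintbox construction gives
\begin{equation}\label{pM}
p(a)=M(a)\Big/\prod_i(a_i-1)!
\end{equation}
for integers $a_i\ge2$, and for all integers $a_i\ge1$ if there is no dust. Here $p(a)$ is the probability of one permutation of type $a$. Set
$$
g_i(a)=\frac{M(a+e_i)}{a_i}\quad(1\le i\le d),\qquad g_0(a)=M(a)-\sum_{i=1}^dM(a+e_i).
$$
For integers $a_i\ge2$, the numbers $g_0(a),g_1(a),\dots,g_d(a)$ are $p(a,1)$, $p(a+e_1),\dots,p(a+e_d)$ multiplied by the common factor $\prod_i(a_i-1)!$.

\begin{Definition}
For $d\ge2$, a central $\bPi$ is \emph{$d$-balanced} if $g_1\equiv g_2$ as functions of $d$ variables.
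\end{Definition}

Below, ``large $a$'' means an integer vector all of whose coordinates exceed some fixed bound.

\begin{Lemma}\label{analytic}
Let $\bPi$ be central, $d\ge2$, and let $Q$ be a nonzero polynomial in $d$ variables. Suppose that for all large $a$ with $Q(a)\ne0$, two of the numbers $p(a+e_1),\dots,p(a+e_d),p(a,1)$ are equal. Then $\bPi$ is $d$-balanced.
\end{Lemma}
\begin{proof}
For $L$ large enough, the function
$$
G(a)=\frac{Q(a)}{(a_1\cdots a_d)^L}\prod_{0\le i<j\le d}\bigl(g_i(a)-g_j(a)\bigr)
$$
is bounded and holomorphic in $H$, and it vanishes at all large $a$. A bounded holomorphic function in a right half-plane that vanishes at all large integers is zero, because these points violate the Blaschke condition. Applying this to one variable at a time gives $G\equiv0$. As $H$ is connected, $g_i\equiv g_j$ for some $i<j$. If $i\ge1$, the symmetry of $M$ gives $g_1\equiv g_2$. If $i=0$, it gives $g_1\equiv g_0\equiv g_2$.
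\end{proof}

The next lemma supplies the polynomial.

\begin{Lemma}\label{poly}
Suppose that the class of type $(\lambda,1^s)$ is not a sphere, where $s\ge0$ and $\lambda$ has at most $d$ parts. Then there is a nonzero polynomial $Q$ in $d$ variables such that, for large $a$ with $Q(a)\ne0$, the class of type $(a,1^s)$ is not a sphere.
\end{Lemma}
\begin{proof}
Take non-conjugate $\pi\sim\sigma$ in $S_n$, with $\pi$ of type $(\lambda,1^s)$. For $\rho\in S_n$ with cycle lengths $\rho_1,\dots,\rho_\ell$, and $t=(a,1^s)$, put
$$
Q_\rho(a)=\sum_{i_1,\dots,i_\ell\ \rm distinct}\ \prod_{j=1}^\ell\rho_j\binom{t_{i_j}}{\rho_j}.
$$
This is a polynomial in $a$. For nonnegative integers $a_i$ it counts the injections of $[n]$ into a permutation of type $t$ that send distinct cycles of $\rho$ into distinct cycles and preserve cyclic order; zero entries of $t$ are ignored. Thus, if $\nu=\sum t_i\ge n$, a uniform permutation of type $t$ projects to $\rho$ with probability $Q_\rho(a)(\nu-n)!/\nu!$.

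If the class $t$ is a sphere, this probability is a radial function of $\rho$, so $Q=Q_\pi-Q_\sigma$ vanishes at $a$. At $a=(\lambda,0,\dots,0)$ we have $\nu=n$ and $Q_\pi>0=Q_\sigma$. Hence $Q\ne0$.
\end{proof}

\begin{Lemma}\label{rigid}
If some sphere contains two conjugacy classes, there is $d_0\ge2$ such that every ISS virtual permutation is $d$-balanced for all $d\ge d_0$.
\end{Lemma}
\begin{proof}
We first observe:
\begin{itemize}
\item[($*$)] if a type $a$ with $d$ parts shares a sphere with a different type $a'$ having at most $d$ parts, then two of $a+e_1,\dots,a+e_d,(a,1)$ lie on a common sphere.
\end{itemize}
Otherwise the extensions of a permutation of type $a$ occupy $d+1$ spheres, with multiplicities $a_1,\dots,a_d,1$. By (M) the same holds for $a'$. But the extensions for $a'$ come in at most $d+1$ groups, of sizes $a'_1,a'_2,\dots$ and $1$, each contained in one sphere. So there is exactly one group on each sphere, and $a'$ is a rearrangement of $a$, a contradiction.

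\emph{Case 1: $C$ is radial.} Take a class $\lambda$ which is not a sphere, and let $d\ge2$ be at least its number of parts. Apply Lemma \ref{poly} with $s=0$. Every large $a$ with $Q(a)\neq0$ shares its sphere with another type, which also has $d$ parts. Now ($*$) and Lemma \ref{analytic} apply.

\emph{Case 2: $C$ is not radial.} The \emph{gap} of a pair $\pi\sim\sigma$ is $C(\pi)-C(\sigma)$. Given a pair, we may replace $\pi$ by any extension and $\sigma$ by its partner under (M). Only one extension of $\sigma$ has more cycles than $\sigma$, so among any two extensions of $\pi$ at least one has a partner with $C(\sigma)$ cycles. This gives three moves:
\begin{itemize}
\item[(a)] add a fixed point to $\pi$, without decreasing the gap;
\item[(b)] if $F(\pi)\ge2$, turn a fixed point of $\pi$ into a $2$-cycle, keeping the gap;
\item[(c)] lengthen any prescribed nontrivial cycle of $\pi$ by one, keeping the gap.
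\end{itemize}

Start from a pair with gap at least $2$ if there is one, and from a pair with gap $1$ otherwise. Let $d$ be any integer greater than the initial value of $C(\pi)$. By moves (a) and then (b) we reach a pair with $C(\pi)=d$ and $F(\pi)=1$. Extend $\pi$ by inserting the next element after its only fixed point.

The gap remains positive. This is clear if it was at least $2$. If no pair has gap at least $2$, the extensions of $\pi$ and $\sigma$ by a new fixed point must be partners, for otherwise a pair with gap $2$ would arise. The insertion then leaves the gap equal to $1$.

We now have a pair with positive gap in which $\pi$ has $d$ cycles, all nontrivial. By moves (c), every large $a$ with $d$ parts shares a sphere with a type having fewer than $d$ parts. So ($*$) and Lemma \ref{analytic} apply with $Q=1$.
\end{proof}

\subsection{Dust and the number of colours}\label{tails}

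Let $\mathcal F_n=\sigma(\Pi_1,\dots,\Pi_n)$, and let $w_n$ be the conditional probability given $\mathcal F_n$ that $n+1$ is a fixed point of $\Pi_{n+1}$.

\begin{Lemma}\label{dust}
For an ISS virtual permutation, the dust $X_0$ is a tail variable.
\end{Lemma}
\begin{proof}
Realise $\bPi$ as a paintbox. Let $Y_n$ be the sum of the $X_i$ over the colours that occur fewer than $\sqrt n$ times in $[n]$. Then $0\le Y_n\le1$ and $Y_n\to0$ almost surely. By dominated convergence for conditional expectations \cite[Chapter 4]{Durrett}, $y_n:=\ex[Y_n|\mathcal F_n]\to0$ almost surely. Since
$$
\ex[X_0|\mathcal F_n]\le w_n\le\ex[X_0|\mathcal F_n]+y_n,
$$
we get $w_n\to X_0$.

An insertion into a cycle shorter than $\sqrt n$ has conditional probability at most $y_n$. An insertion into any other cycle is one of at least $\sqrt n$ equally likely extensions, so it has probability at most $n^{-1/2}$. Hence the largest transition probability at $\Pi_n$, which is a function of $|\Pi_n|$, converges to $X_0$.
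\end{proof}

\begin{Lemma}\label{structure}
Let $\bPi$ be central, with constant dust $\alpha<1$, and $d$-balanced for all $d\ge d_0$, where $d_0\ge2$. If $\prob(N\ge d_0)>0$, then conditionally on $N\ge d_0$ it is a mixture of the $\bPi^{\alpha,\theta}$ over $\theta\in(0,\infty)$. In particular, $\prob(d_0\le N<\infty)=0$.
\end{Lemma}
\begin{proof}
Dividing all $X_i$, $i\ge1$, by $1-\alpha$ multiplies $g_1$ and $g_2$ by the same factor, so we may assume $\alpha=0$. Then \eqref{pM} holds for all $a_i\ge1$, and $p(a+e_i)=p(a+e_j)$ for every type $a$ with at least $d_0$ parts. Such transfers of a unit between parts connect all types with given degree and number of parts. So on $\{\pi\in S_\nu:C(\pi)\ge d_0\}$ the function $p$ depends only on $C$.

As the Cayley metric is consistent, $\prob(\Pi_n=\pi,\ C(\Pi_\nu)\ge d_0)$ depends on $\pi\in S_n$ only through $C(\pi)$. Letting $\nu\to\infty$, the same holds for $\prob(\Pi_n=\pi,\ N\ge d_0)$. Apply Theorem \ref{cayley}; its two degenerate laws are excluded because they have $N\le1$.
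\end{proof}

We need the transition probabilities of a mixture of the $\bPi^{\alpha,\theta}$ over $\theta$, with $\alpha$ fixed. Condition on $\theta$, on $\Pi_n$ and on the set of regular elements of $[n]$, say of size $R$. Then $n+1$ is inserted after each regular element with probability $(1-\alpha)/(\theta+R)$, and never after a singular one. Averaging, given $\Pi_n=\pi$ there is a common probability $u$ of insertion after each non-fixed point, a common probability $v$ for each fixed point, and a probability $w\ge\alpha$ of a new fixed point.

If $\alpha=0$, all $n$ insertions are equally likely. If $\alpha>0$ and $0<F(\pi)<n$, then $v<u$, because a fixed point is singular with positive conditional probability. The least transition probability is at most $1/(n+1)$, so it is smaller than $w$ when $n>1/\alpha$. Therefore:
\begin{itemize}
\item[($**$)] if $\alpha>0$ and $n>1/\alpha$, the least transition probability is $v$, with multiplicity $F(\pi)$, when $F(\pi)\ge1$; it is $u$, with multiplicity $n$, when $F(\pi)=0$.
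\end{itemize}

\begin{Lemma}\label{infinite}
If $\bPi$ in Lemma \ref{structure} is ISS, then $\{N=\infty\}$ is a tail event.
\end{Lemma}
\begin{proof}
On $\{N=\infty\}$ we eventually have $B(\Pi_n)\ge d_0$, which rules out $N<d_0$. From then on the transition probabilities are those of the mixture in Lemma \ref{structure}. We use L\'evy's form of the Borel--Cantelli lemma \cite[Chapter 4]{Durrett}: almost surely, events $A_n\in\mathcal F_{n+1}$ occur infinitely often if and only if $\sum_n\prob(A_n|\mathcal F_n)=\infty$.

Let $\alpha>0$. Then $\liminf F(\Pi_n)/n\ge\alpha$. Let $v_n$ be the conditional probability of insertion after a given fixed point of $\Pi_n$. The count $B$ increases with conditional probability $F(\Pi_n)v_n$, so $N=\infty$ if and only if $\sum nv_n=\infty$. Let $q_n$ be the least transition probability at $\Pi_n$. For large $n$ we have $q_n\le v_n$, with equality on $\{N=\infty\}$ by ($**$). Thus $\{N=\infty\}=\{\sum nq_n=\infty\}$ almost surely.

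Let $\alpha=0$. Then $N=\infty$ if and only if $\sum w_n=\infty$. For $n\ge2$, if $n$ of the transition probabilities at $\Pi_n$ are equal, let $q_n$ be the remaining one; otherwise let $q_n=0$. On $\{N=\infty\}$ we have $q_n=w_n$ for large $n$. On $\{N<\infty\}$ the permutation $\Pi_n$ eventually has no fixed points. Each insertion probability then occurs at least twice, so $q_n\in\{0,w_n\}$. Thus $\{N=\infty\}=\{\sum q_n=\infty\}$ almost surely.

In both cases $q_n$ is a function of $|\Pi_n|$.
\end{proof}

\subsection{Identification of the extremes}\label{ident}

\begin{Lemma}\label{finite}
Let $\bPi$ be ISS with constant dust $\alpha<1$. Suppose that $N\le d$ almost surely and $\prob(N=d)>0$. Then $d\le\kappa_C$ if $\alpha=0$, and $d\le\kappa_B$ if $\alpha>0$.
\end{Lemma}
\begin{proof}
Put $D=C$ if $\alpha=0$, and $D=B$ if $\alpha>0$. Then $p(\pi)>0$ exactly when $D(\pi)\le d$, so the set $\{D\le d\}$ is radial.

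Suppose that $\{D\le j\}$ is radial for some $j\ge1$. By (M), the number of extensions outside this set is a radial function.

If $\alpha=0$, this number is $1$ on $\{C=j\}$ and $0$ on $\{C<j\}$, so both sets are radial.

If $\alpha>0$, it equals $F$ on $\{B=j\}$ and $0$ on $\{B<j\}$. So the sets $\{B=j,F=s\}$ with $s\ge1$ are radial. On the rest of $\{B\le j\}$, the number of extensions in $\{B=j,F=1\}$ equals $1$ on $\{B=j,F=0\}$, equals $2$ on $\{B=j-1,F=2\}$, and vanishes elsewhere. So $\{B=j,F=0\}$ and $\{B<j\}$ are radial too.

By descending induction, on every sphere contained in $\{D\le d\}$ the function $C$ is constant if $\alpha=0$, and the pair $(B,F)$ is constant if $\alpha>0$.

Now assume that some class with $D\le d$ is not a sphere. Then $d\ge2$, because the statistics just named determine the class when $D\le1$. We claim that $\bPi$ is $d$-balanced. For $\alpha=0$, the argument of Case 1 in Lemma \ref{rigid} applies unchanged.

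For $\alpha>0$, write the type of the class as $(\lambda,1^s)$, where $\lambda$ lists the nontrivial cycles, and take $Q$ from Lemma \ref{poly}. For large $a$ with $Q(a)\ne0$, the type $(a,1^s)$ shares a sphere with a different type $(a',1^s)$ having $B=d$ and $F=s$. The extensions which preserve $(B,F)$ are matched with one another, and they come in $d$ groups of sizes $a_i$ and $a'_i$ respectively. As in ($*$), two of the types $(a+e_i,1^s)$ must lie on a common sphere. Since $N\le d$, the fixed points of these types are uncoloured, so
$$
p(a+e_i,1^s)=\alpha^sp(a+e_i).
$$
Lemma \ref{analytic} proves the claim.

In more than $d$ variables $M$ vanishes, so $\bPi$ is also $d'$-balanced for all $d'>d$. Lemma \ref{structure} with $d_0=d$ gives $\prob(N=d)=0$, a contradiction.
\end{proof}

\begin{Lemma}\label{radial}
Suppose that the mixture of the $\bPi^{\alpha,\theta}$, with $\alpha\in[0,1)$ fixed and $\theta$ distributed according to $\mu$, is ISS. If $\alpha>0$, then $F$ is radial. If $\mu$ is not the unit mass at $1$, then $C$ is radial.
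\end{Lemma}
\begin{proof}
Let $\alpha>0$. The identity is alone on its sphere, so ($**$) shows that $F$ is constant on the spheres of $S_n$ for $n>1/\alpha$. The sum of $F$ over the extensions of $\pi\in S_n$ is $nF(\pi)+1$. By (M) and descending induction, $F$ is radial in all degrees.

If $\mu$ is a unit mass at $\theta\ne1$, then \eqref{pat} shows that $\theta^{C}$ is radial, and hence so is $C$. Otherwise let $\mu$ be nondegenerate, and put
$$
V_{n,k}(c)=\int\theta^c\,h_{n,k}(\theta)\,\mu(d\theta).
$$
The values of $c$ for which this is finite form an interval. On it the ratio $V_{n,k}(c+1)/V_{n,k}(c)$ is strictly increasing, by the Cauchy--Schwarz inequality. Let $\pi\in S_n$ be different from the identity, with $F(\pi)=k$ and $C(\pi)=c$. It suffices to show that $|\pi|$ determines one such ratio.

If $\alpha=0$, then $V$ does not depend on $k$. The values of $p$ on the extensions of $\pi$ are $V_{n+1,0}(c)$, taken $n\ge2$ times, and $V_{n+1,0}(c+1)$, taken once. By (M) both are determined by $|\pi|$.

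If $\alpha>0$, consider chains of two extensions of $\pi$. Those along which $F$ takes the values $k,k,k$ end at permutations of probability $V_{n+2,k}(c)$. Those along which it takes the values $k,k+1,k$ end at permutations of probability $V_{n+2,k}(c+1)$. Chains of both kinds exist, and (M) respects the two kinds because $F$ is radial. Again both numbers are determined by $|\pi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bPi$ be extreme. By Lemmas \ref{tail} and \ref{dust} its dust is a constant $\alpha$. If $\alpha=1$, then $\bPi$ is the identity, which is listed in (iii). Let $\alpha<1$. By Lemmas \ref{rigid}, \ref{structure}, \ref{infinite} and \ref{tail}, either $N<d_0$ almost surely, or $\bPi$ is a mixture of the $\bPi^{\alpha,\theta}$ over $\theta$.

In the first case apply Lemma \ref{finite}, with $d$ the essential supremum of $N$. It shows that every conjugacy class of positive probability is a sphere. So $|\Pi_n|$ determines the type of $\Pi_n$, and $X$ is a tail variable, hence constant. Thus $\bPi$ is one of the paintboxes in (ii) or (iii).

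In the second case apply Lemma \ref{radial}. If the mixing measure were nondegenerate, all the components $\bPi^{\alpha,\theta}$ would be ISS by that lemma and \eqref{pat}, contrary to extremality. So $\bPi=\bPi^{\alpha,\theta}$, and the lemma gives the restrictions in (i).

Conversely, the paintboxes in (ii) and (iii) charge only classes that are spheres, so they are ISS. They are extreme even among central laws. Each law in (i) is ISS by \eqref{pat}, and so is a mixture of extremes. Since it has $N=\infty$, the first part of the proof shows that only laws of the form $\bPi^{\alpha',\theta'}$ enter the mixture. The parameters can be read off the realisation, so the mixture is trivial.
\end{proof}

\subsection{Complements}

\paragraph{1.} Any partition of $S_n$ into sets closed under inversion, with the identity as one block, is the system of spheres of a right-invariant metric. It suffices to give the other blocks distinct radii in $[1,2]$ and to define the distance as $|\pi\sigma^{-1}|$. The metric is bi-invariant if the blocks are unions of conjugacy classes.

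\paragraph{2.} Besides $\kappa_B\le\kappa_C$, the invariants in Theorem \ref{main} obey two constraints: $\kappa_C\ge1$ if $C$ is radial, and $\kappa_B\ge1$ if both $F$ and $C$ are radial. All combinations allowed by these constraints occur. Given admissible values $b\le c$, make each class with $C\le c$ or $B\le b$ a sphere. Divide the remaining set $J$ according to the value of a statistic $T$, chosen among a constant, $F$, $C$ and $(F,C)$. Extensions of elements of $J$ stay in $J$, and the values of $T$ on them are determined by $T$. So the metric is consistent, and of $F$ and $C$ exactly those included in $T$ are radial.

To see that $\kappa_C=c$, compare two types with $B=C=c+1$ if $c\ge1$, and the types $(4)$ and $(2,2)$ if $c=0$. To see that $\kappa_B=b$, compare two types with $B=b+1$ and $F=c+1$ if $b\ge1$. If $b=0$, compare $(3,1^{c+1})$ with $(2,2,1^c)$ when $T=C$, and $(4,1^{c+1})$ with $(2,2,1^{c+1})$ otherwise.

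\paragraph{3.} Consistency cannot be omitted. Let the spheres be the conjugacy classes, except that the types $(4)$ and $(2,2)$ are merged. The ISS laws are the central laws with $p(4)=p(2,2)$. The difference $p(4)-p(2,2)$ is $8/48$ for the paintbox $(1,0,\dots)$ and $-5/48$ for the paintbox $(\frac12,\frac12,0,\dots)$. Their mixture with weights $5/13$ and $8/13$ is the only ISS law directed by these two points, so it is extreme. It is neither a paintbox nor one of the $\bPi^{\alpha,\theta}$.

\section{Right-invariant spherical symmetry}

The Kendall-tau metric is invariant on one side only, so Theorem \ref{main} does not cover it. In \cite{GG} it is paired with the projection $f'_n$, which deletes the last entry of the one-line notation and relabels the others in increasing order. Consistency and the ISS property are defined for $f'_n$ as before. We show that for neither projection is there an analogue of Theorem \ref{main} for right-invariant metrics.

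A \emph{Bratteli diagram} is a graded graph with one root and finite levels, in which multiple edges are allowed and every vertex lies on an infinite path from the root. A probability measure on such paths is \emph{central} if the probability of an initial segment depends only on its endpoint. Every metrisable Choquet simplex is affinely homeomorphic to the simplex of central measures of a Bratteli diagram, equivalently to the trace simplex of a unital AF algebra \cite{Blackadar,Goodearl}.

\begin{Theorem}\label{wild}
For every metrisable Choquet simplex $K$ there is a right-invariant metric, consistent with both $(f_n)$ and $(f'_n)$, with the following property. For either system of projections, the simplex of ISS laws is the convex hull of three disjoint faces: the uniform law, the identity, and a closed face affinely homeomorphic to $K$.
\end{Theorem}
\begin{proof}
Take a diagram representing $K$. By inserting intermediate levels, replace the edges leaving each vertex by a tree in which every vertex has at most two outgoing edges. Then add a new root, joined to the old one by a single edge. Neither operation changes the central measures. Label the edges leaving each vertex by distinct digits from $\{0,1\}$, using $1$ at the root.

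For $n\in\{2j,2j+1\}$ with $j\ge1$, encode the path with labels $\epsilon_1,\dots,\epsilon_j$ by the involution
$$
(1\ 2)^{\epsilon_1}(3\ 4)^{\epsilon_2}\cdots(2j-1\ \ 2j)^{\epsilon_j}\in S_n .
$$
The two projections agree on these involutions. They keep the path when $n$ is odd and remove its last edge when $n$ is even.

For a vertex $z$ of level $\lfloor n/2\rfloor$, let $A_n(z)$ be the set of codes of paths ending at $z$. Take as spheres the identity, the sets $A_n(z)$, and the remainder $J_n$, which is nonempty for $n\ge3$. All are closed under inversion, so by Complement 1 they are the spheres of a right-invariant metric.

All extensions of an element of $J_n$ lie in $J_{n+1}$. The number of extensions of an element of $A_n(z)$ that lie in $A_{n+1}(z')$ depends only on $n$, $z$ and $z'$, and its other extensions lie in $J_{n+1}$. So the metric is consistent.

Let $p$ be radial. Its value on $J_n$ is $n+1$ times its value on $J_{n+1}$, so $p=c/n!$ on $J_n$ for a constant $c\ge0$. At most $2^{\nu/2}$ elements of $S_\nu$ lie outside $J_\nu$. Hence each $\pi\in S_n$ is the projection of $(1-o(1))\,\nu!/n!$ elements of $J_\nu$ as $\nu\to\infty$, and $p(\pi)\ge c/n!$.

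After subtracting $c$ times the uniform law we are left with a nonnegative measure, carried by the identity and the codes of infinite paths. On the codes, spherical symmetry is exactly centrality. Conversely, every central measure defines an ISS law, and these laws form the closed face on which $p$ vanishes on all $J_n$ and at the identity of $S_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blackadar} B. Blackadar, Traces on simple AF $C^*$-algebras, \emph{J. Funct. Anal.} 38 (1980), 156--168.

\bibitem{CCO} F. Camerlenghi, R. Corradin and A. Ongaro, Contaminated Gibbs-type priors, arXiv:2108.11997.

\bibitem{DF} P. Diaconis and D. Freedman, Partial exchangeability and sufficiency, in \emph{Statistics: Applications and New Directions}, Indian Statistical Institute, 1984, 205--236.

\bibitem{Durrett} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

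\bibitem{Freedman} D. Freedman, Invariants under mixing which generalize de Finetti's theorem, \emph{Ann. Math. Statist.} 33 (1962), 916--923.

\bibitem{GG} A. Gnedin and V. Gorin, Spherically symmetric random permutations, \emph{Random Structures Algorithms} (2019); arXiv:1611.01860.

\bibitem{GP} A. Gnedin and J. Pitman, Exchangeable Gibbs partitions and Stirling triangles, \emph{J. Math. Sci.} 138 (2006), 5674--5685; arXiv:math/0412494.

\bibitem{Goodearl} K. R. Goodearl, Algebraic representations of Choquet simplexes, \emph{J. Pure Appl. Algebra} 11 (1977), 111--130.

\bibitem{KOV} S. Kerov, G. Olshanski and A. Vershik, Harmonic analysis on the infinite symmetric group, \emph{Invent. Math.} 158 (2004), 551--642; arXiv:math/0312270.

\bibitem{Kingman} J. F. C. Kingman, The representation of partition structures, \emph{J. London Math. Soc.} (2) 18 (1978), 374--380.

\bibitem{CSP} J. Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Mathematics 1875, Springer, 2006.

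\end{thebibliography}
\end{document}
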